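\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\title[Singular Limits of Frame Bundles: A Short Proof]{A Short Proof of the Qian--Tuschmann Theorem on Singular Limits of Frame Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qian and Tuschmann showed that, for every $n\ge2$, the oriented orthonormal
frame bundles of a noncollapsing family of uniformly positively curved
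metrics on $S^n$ can converge to a nonmanifold, the suspension of
$S^{n-1}\times\SO(n)$. We give a shorter proof of their theorem. Our metrics
coincide with their limit outside two polar caps of radius $\eps$, so
distances can be compared directly: a curve either avoids the caps and has
the same length as in the limit, or enters a cap and is almost as long as a
shortest path through a pole. The resulting equivariant Gromov--Hausdorff
estimates are linear in $\eps$. The projective counterexamples to
Yamaguchi's frame bundle conjecture follow as well.
\end{abstract}

\maketitle

\section{Introduction}

Limits of manifolds with sectional curvature bounded from below are studied
mainly through the stability theorem of Perelman (see \cite{Kap}) and the
fibration theorem of Yamaguchi \cite{Yam}. Under two-sided curvature bounds
there is a further tool: after smoothing the metrics, one passes to the
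orthonormal frame bundles, whose limits are manifolds \cite{Fuk,CFG}.
Yamaguchi's frame bundle conjecture, in the form discussed in \cite{QT}
following \cite[p.~323]{Yam}, predicts that limits of frame bundles remain
topological manifolds under a lower curvature bound and an upper diameter
bound alone. Qian and Tuschmann \cite{QT} disproved this for the canonical
connection metrics, using noncollapsing positively curved examples. The
purpose of this note is to simplify the proof of their main theorem.

For a Riemannian $n$-manifold $(M,g)$, let $F(M,g)$ be the bundle of
orthonormal frames, viewed as linear isometries $\R^n\to T_xM$. When $M$ is
oriented, $F^+(M,g)$ consists of the positive ones. These bundles always carry
the connection metric
\[
 h_g=\pi^*g+b(\omega_g,\omega_g),
 \qquad b(U,V)=-\tfrac12\operatorname{tr}(UV),
\]
where $\omega_g$ is the Levi--Civita connection form. We need only three
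standard facts about $h_g$. It is determined locally by $g$, it is invariant
under the structure group, and the bundle projection is a Riemannian
submersion whose horizontal curves are the parallel frame fields.

Write the points of $S^n$ as $(\cos r,u\sin r)$, with $r\in[0,\pi]$ and
$u\in S^{n-1}$. The poles $N$ and $S$ are given by $r=0$ and $r=\pi$, and the
antipodal map is $A(r,u)=(\pi-r,-u)$. The \emph{spindle} $X_n$ is the
completion of
\[
 X_n^\circ=(0,\pi)\times S^{n-1},\qquad
 g_0=dr^2+f_0(r)^2g_{S^{n-1}},\qquad f_0(r)=\tfrac12\sin r.
\]
For $n\ge2$ the completion adds just the two poles, so we identify $X_n$ with
$S^n$ as a topological space. Put
\[
 L_n=S^{n-1}\times\SO(n),\qquad m=\frac{n(n+1)}2=\dim L_n+1.
\]

\begin{theorem}[Spherical examples]\label{thm:sphere}
Let $n\ge2$. There are a compact length space $Y_n$ and smooth $A$-invariant
metrics $\widehat g_\eps$ on $S^n$, $0<\eps<1/4$, with the following
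properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The metrics satisfy
\[
 \sec_{\widehat g_\eps}\ge\tfrac12,\quad
 \diam(S^n,\widehat g_\eps)=\pi,\quad
 \Vol(S^n,\widehat g_\eps)\ge2^{-(n-1)}\Vol(S^n,g_{\rm round}).
\]
\item The identity map $(S^n,\widehat g_\eps)\to X_n$, which commutes with
$A$, has distortion at most $2\eps$. Hence
$d_{\GH}((S^n,\widehat g_\eps),X_n)\le\eps$.
\item The space $Y_n$ is homeomorphic to the suspension $\Sigma L_n$. Its
regular part $(0,\pi)\times L_n$ is a smooth $m$-manifold, and its
nonmanifold points are exactly the two vertices $v_N,v_S$. For
$v\in\{v_N,v_S\}$,
\[
\begin{aligned}
 H_n(Y_n,Y_n\setminus\{v\};\Z)&\cong\Z\oplus H_{n-1}(\SO(n);\Z),\\
 H_m(Y_n,Y_n\setminus\{v\};\Z)&\cong\Z.
\end{aligned}
\]
\item The action $(r,u,Q)B=(r,u,QB)$ of $\SO(n)$ extends to an isometric
action on $Y_n$ fixing both vertices. The map $(r,u,Q)\mapsto(r,u)$,
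$v_N\mapsto N$, $v_S\mapsto S$ induces an isometry from the metric quotient
$Y_n/\SO(n)$ onto $X_n$.
\item Let $P_\eps=F^+(S^n,\widehat g_\eps)$. There is an
$\SO(n)$-equivariant surjection $q_\eps:P_\eps\to Y_n$ of distortion at most
$4n\eps$. Hence
\[
 d_{\GH}(P_\eps,Y_n)\le2n\eps.
\]
For odd $n$, the natural lift $dA$ of $A$ induces an isometric involution
$\tau$ of $Y_n$, and $q_\eps\circ dA=\tau\circ q_\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{QT}, where the curvature bound is $1/\pi$
and the errors are $C\sqrt\eps$ and $C_n\sqrt\eps$. The limits $X_n$ and $Y_n$
are the same as there, and $\eps$ is again the radius of the polar caps. The
approximating metrics are different, and we make no claim about the rate for
the family used in \cite{QT}.
\end{remark}

The projective examples \cite[Theorem~1.3]{QT} are a quick consequence.

\begin{theorem}[Projective space examples]\label{thm:projective}
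Let $g_\eps$ be the quotient of $\widehat g_\eps$ on $\mathbb{RP}^n$, and let
$\eps\to0$. For even $n$, the bundle $F(\mathbb{RP}^n,g_\eps)$ is isometric to
$P_\eps$ and converges to $Y_n$. For odd $n$, the involution $\tau$ is free
and exchanges the vertices, and each of the two components of
$F(\mathbb{RP}^n,g_\eps)$ converges to $Z_n=Y_n/\langle\tau\rangle$. This space
has a single nonmanifold point, and $(\mathbb{RP}^n,g_\eps)$ converges to
$Z_n/\SO(n)$.
\end{theorem}

The metrics of \cite{QT} differ from $g_0$ on all of $X_n^\circ$. To compare
them with the limit, Qian and Tuschmann compute the connection form, contract
caps of an intermediate radius $\sqrt\eps$ by means of chain metrics, and
prove a bi-Lipschitz estimate between the contracted spaces. We avoid all
three steps by making $\widehat g_\eps$ \emph{equal} to $g_0$ outside the
$\eps$-caps. This is possible because the spindle has curvature at least $1$,
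so there is curvature to spare for a cutoff. Both convergence statements then
follow from one observation about curves, Lemma~\ref{lem:compare}.

No result of \cite{QT} is used below, but much of the design comes from that
paper: the spindle, the frame field \eqref{eq:frame}, the distance formula
\eqref{eq:dY}, the use of short loops realizing planar rotations, and the
local homology argument. The degeneration of limit fibers through the holonomy
of short loops was described earlier by Sol\'orzano \cite{Sol} for vector
bundles and by Si and Xu \cite{SX} for frame bundles. Rounding a conical tip
locally while keeping a lower curvature bound is a familiar device; see, for
instance, \cite{Dya,Ram}.

\section{The rotationally symmetric base metrics}

We recall two facts on warped products \cite[Chapters~1 and~4]{Pet}. Let $f$
be smooth on $\R$, positive on $(0,\pi)$, and odd about both $0$ and $\pi$,
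with $f'(0)=1=-f'(\pi)$. Then $dr^2+f^2g_{S^{n-1}}$ extends to a smooth metric
on $S^n$. Away from the poles, the eigenvalues of its curvature operator are
$K_{\rm rad}=-f''/f$ and, if $n\ge3$, $K_{\rm tan}=(1-f'^2)/f^2$.

Fix an even smooth function $\chi:\R\to[0,1]$ which equals $1$ on
$[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. For
$0<\eps<1/4$ and a number $\delta=\delta(\eps)>0$ to be chosen, set
\[
 \varphi(t)=\tfrac12\bigl(t+\delta\,\chi(t/\eps)\tanh(t/\delta)\bigr),
 \qquad f_\eps(r)=\varphi(\sin r),
\]
and $\widehat g_\eps=dr^2+f_\eps^2g_{S^{n-1}}$. Since $\sin\eps>\eps/2$,
\begin{equation}\label{eq:belt}
 \widehat g_\eps=g_0\quad\text{on a neighborhood of the \emph{belt} }
 \{\eps\le r\le\pi-\eps\}.
\end{equation}
On any space carrying a function $r$ with values in $[0,\pi]$, we use the word
belt in the same sense and write
\[
 \sigma(x,y)=\min\{r(x)+r(y),\ 2\pi-r(x)-r(y)\}\le\pi.
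\]
In both $(S^n,\widehat g_\eps)$ and $X_n$, the function $r$ is $1$-Lipschitz
and $\sigma(x,y)$ is the length of a path from $x$ to $y$ along meridians
through a pole. So both distances are at most $\sigma$.

\begin{proposition}\label{prop:base}
If $\delta$ is small enough, then $\widehat g_\eps$ is a smooth $A$-invariant
metric satisfying Theorem~\ref{thm:sphere}\textup{(i)}.
\end{proposition}

\begin{proof}
The function $\varphi$ is odd, $\varphi'(0)=1$, and $\varphi(t)\ge t/2$ for
$t\ge0$. This gives smoothness, and the inequality $f_\eps\ge\frac12\sin r$
gives the volume bound. Invariance follows from $f_\eps(\pi-r)=f_\eps(r)$.
Distances are at most $\sigma\le\pi$, and the poles are at distance $\pi$.

With $t=\sin r$, the curvatures are
\[
 K_{\rm rad}=\frac{t\varphi'-(1-t^2)\varphi''}{\varphi},\qquad
 K_{\rm tan}=\frac{1-(1-t^2)\varphi'^2}{\varphi^2}.
\]
For $0<t\le\eps/4$ the cutoff equals $1$, so $\varphi''\le0$,
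$\frac12\le\varphi'\le1$ and $0<\varphi\le t$. Thus $K_{\rm rad}\ge\frac12$
and $K_{\rm tan}\ge1$ there, for every $\delta$. On $[\eps/4,1]$, with $\eps$
fixed, $\varphi\to t/2$ in $C^2$ as $\delta\to0$. Hence $K_{\rm rad}\to1$ and
$K_{\rm tan}\to1+3/t^2$ uniformly on this interval, and both exceed $\frac12$
for small $\delta$. The bound holds at the poles by continuity.
\end{proof}

We fix such a $\delta$ for each $\eps$. It plays no further role.

\section{Parallel frames and short-loop holonomy}

For $\eps\ge0$, define an orthonormal frame field of
$dr^2+f_\eps^2g_{S^{n-1}}$ on $X_n^\circ$ by
\begin{equation}\label{eq:frame}
 \Phi_\eps(r,u)w=\langle w,u\rangle\,\partial_r
 +f_\eps(r)^{-1}\bigl(w-\langle w,u\rangle u\bigr),\qquad w\in\R^n.
\end{equation}
It is parallel along meridians. For $\eps>0$ it tends to the standard frame of
$T_NS^n=\R^n$ as $r\to0$, so it is the radial parallel transport of that
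frame. We orient $S^n$ so that these frames are positive, and pull $r$ back to
the frame bundles.

\begin{lemma}[Short-loop holonomy]\label{lem:holonomy}
The distance of $P_\eps$ is at most $\sigma+3n\eps$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be any orthonormal basis of $\R^n$, let $R_t$ be the
rotation through the angle $t$ in the $(e_1,e_2)$-plane, and let
$u(t)=R_te_1$. Along the latitude $t\mapsto(\eps,u(t))$, consider the fields
$E_j=\Phi_\eps R_te_j$. Explicitly, $E_1=\partial_r$, $E_2=u'/f_\eps$, and
$E_j=e_j/f_\eps$ for $j\ge3$. With $c=f_\eps'(\eps)=\frac12\cos\eps$, the
warped product connection gives
\[
 \nabla_tE_1=cE_2,\qquad\nabla_tE_2=-cE_1,\qquad\nabla_tE_j=0\quad(j\ge3).
\]
Therefore the frame $\Phi_\eps R_tR_{-ct}$ is parallel along this latitude.
The loop which goes from $N$ along a meridian to $(\eps,u(0))$, follows the
latitude to $(\eps,u(\theta))$, and returns along a meridian thus has holonomy
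$R_{(1-c)\theta}$. Since $1-c\ge\frac12$, every rotation of the plane occurs
with $|\theta|\le2\pi$, that is, for a loop of length at most
$2\eps+\pi\sin\eps<6\eps$.

By the normal form for orthogonal matrices, at most $n/2$ such loops suffice
to produce any element of $\SO(n)$. So any two positive frames at $N$ are
joined by a horizontal curve of length at most $3n\eps$. The same holds at $S$
by the symmetry $r\mapsto\pi-r$. Now join two arbitrary frames by transporting
both along meridians to a pole and connecting them there.
\end{proof}

\section{Comparison of distances and the base limit}

\begin{lemma}\label{lem:compare}
Let $(Z,d)$ and $(Z',d')$ be compact length spaces, each with a $1$-Lipschitz
function $r$ to $[0,\pi]$, and suppose that $d\le\sigma+a$ and
$d'\le\sigma+a$ for some $a\ge0$. Let $q:Z\to Z'$ be a surjection which
preserves $r$ and restricts to a length-preserving homeomorphism of the belts.
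Then
\[
 |d(x,y)-d'(qx,qy)|\le a+2\eps\qquad\text{for all }x,y\in Z.
\]
In particular, $d_{\GH}(Z,Z')\le a/2+\eps$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve of length $\ell$ from $x$ to $y$. If it stays in the
belt, then $q\circ\gamma$ has the same length, so $d'(qx,qy)\le\ell$. Otherwise
it contains a point with $r<\eps$ or $r>\pi-\eps$. As $r$ is $1$-Lipschitz, we
then have
\[
 \ell\ge\sigma(x,y)-2\eps\ge d'(qx,qy)-a-2\eps.
\]
Hence $d'(qx,qy)\le d(x,y)+a+2\eps$. The same argument applied to curves from
$qx$ to $qy$, with $q^{-1}$ on the belt, gives the opposite estimate. Finally,
the graph of $q$ is a correspondence, and $d_{\GH}$ is at most half the
distortion of any correspondence \cite[Theorem~7.3.25]{BBI}.
\end{proof}

By \eqref{eq:belt}, the lemma applies to the identity map
$(S^n,\widehat g_\eps)\to X_n$ with $a=0$. This proves
Theorem~\ref{thm:sphere}(ii).

\section{The limit of the frame bundles}

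Let $Y_n=\Sigma L_n$ be obtained from $[0,\pi]\times L_n$ by collapsing the
ends $r=0$ and $r=\pi$ to $v_N$ and $v_S$. Identify its regular part with
$P^\circ=F^+(X_n^\circ,g_0)$ by $(r,u,Q)\mapsto\Phi_0(r,u)Q$. Let $d^\circ$ be
the Riemannian distance of $P^\circ$, with the convention that
$d^\circ(x,y)=\infty$ if $x$ or $y$ is a vertex, and put
\begin{equation}\label{eq:dY}
 d_Y=\min\{d^\circ,\sigma\}.
\end{equation}

\begin{proposition}\label{prop:limit}
The function $d_Y$ is a length metric inducing the suspension topology. It
agrees locally with $d^\circ$ on $P^\circ$, and $r$ is $1$-Lipschitz for it.
Moreover, Theorem~\ref{thm:sphere}\textup{(iv)} holds.
\end{proposition}

\begin{proof}
Clearly $d_Y$ is symmetric and vanishes exactly on the diagonal. Both
$d^\circ(x,y)$ and $\sigma(x,y)$ are at least $|r(x)-r(y)|$, hence so is
$d_Y(x,y)$. If $d_Y(x,y)=\sigma(x,y)$, then
\[
 d_Y(x,z)\le\sigma(x,z)\le\sigma(x,y)+|r(y)-r(z)|\le d_Y(x,y)+d_Y(y,z).
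\]
The case $d_Y(y,z)=\sigma(y,z)$ is symmetric, and in the remaining case the
triangle inequality is that of $d^\circ$.

If $x$ is regular, then $\sigma(x,\cdot)\ge\min\{r(x),\pi-r(x)\}>0$. Thus small
$d_Y$-balls about $x$ are $d^\circ$-balls, and $d_Y=d^\circ$ on them. The balls
about the vertices are the sets $\{r<t\}$ and $\{r>\pi-t\}$. Since $L_n$ is
compact, this is the suspension topology. The curves $r\mapsto(r,u,Q)$ are
horizontal and have unit speed, so $\sigma(x,y)$ is the length of a curve from
$x$ to $y$ through a vertex. As $d^\circ$ is also an infimum of lengths, $d_Y$
is a length metric.

The group $\SO(n)$ preserves $d^\circ$ and $r$, so it acts isometrically on
$Y_n$, fixing the vertices. Its orbits are the fibers of the projection
$x\mapsto\bar x$ to $X_n$. For regular $x,y$, horizontal lifting in the
Riemannian submersion $P^\circ\to X_n^\circ$ gives
$\inf_Bd^\circ(x,yB)=d_{X_n}(\bar x,\bar y)$. Since $d_{X_n}\le\sigma$, we
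obtain
\[
 \inf_{B\in\SO(n)}d_Y(x,yB)=d_{X_n}(\bar x,\bar y).
\]
If $x$ or $y$ is a vertex, both sides equal $\sigma(x,y)$.
\end{proof}

\begin{proposition}\label{prop:convergence}
Define $q_\eps:P_\eps\to Y_n$ by $q_\eps(\Phi_\eps(r,u)Q)=(r,u,Q)$, sending the
fibers over $N$ and $S$ to $v_N$ and $v_S$. Then $q_\eps$ satisfies
Theorem~\ref{thm:sphere}\textup{(v)}.
\end{proposition}

\begin{proof}
The map is onto, preserves $r$, and is $\SO(n)$-equivariant. By
\eqref{eq:belt}, near the belt it is the identity between two copies of the
same Riemannian manifold. Lemma~\ref{lem:holonomy} and \eqref{eq:dY} allow us
to apply Lemma~\ref{lem:compare} with $a=3n\eps$. The distortion is therefore
at most $(3n+2)\eps\le4n\eps$.

For odd $n$, the isometry $A$ preserves orientation, so $dA$ acts
isometrically on $P_\eps$ and on $P^\circ$. It replaces $r$ by $\pi-r$ and thus
preserves $\sigma$. Hence it extends to an isometric involution $\tau$ of $Y_n$
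exchanging the vertices. Away from the poles, $q_\eps$ multiplies the angular
component of each frame vector by $f_\eps/f_0$. Both this factor and the
splitting into radial and angular components are $A$-invariant, so
$q_\eps\circ dA=\tau\circ q_\eps$. On the polar fibers this identity is
immediate.
\end{proof}

\section{Local homology and the proof of Theorem~\ref{thm:sphere}}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Only the assertions about the vertices in (iii) remain. We use integral
homology; see \cite{Hat}. A vertex $v$ has a neighborhood which is an open cone
on $L_n$, so excision and the exact sequence of a pair give
\[
 H_k(Y_n,Y_n\setminus\{v\})\cong\widetilde H_{k-1}(L_n).
\]
For $k=n$ this is $\Z\oplus H_{n-1}(\SO(n))$ by the K\"unneth formula. For
$k=m$ it is $\Z$, because $L_n$ is a closed connected orientable manifold of
dimension $m-1$. At a point of a manifold, with or without boundary, local
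homology is nonzero in at most one degree. Since $n<m$, the vertex is not such
a point.
\end{proof}

\section{The projective quotients}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
For even $n$, the map $A$ reverses orientation. Exactly one of the two lifts of
a frame on $\mathbb{RP}^n$ is then positive, so the differential of the
covering map is an isometry $P_\eps\to F(\mathbb{RP}^n,g_\eps)$.

For odd $n$, the two components of $F(\mathbb{RP}^n,g_\eps)$ are exchanged by
right multiplication with a reflection, and each is isometric to
$P_\eps/\langle dA\rangle$. An equivariant surjection descends to the metric
quotients without increasing distortion, so Theorem~\ref{thm:sphere}(v) gives
convergence to $Z_n$. The involution $\tau$ is free because it covers $A$. Thus
$Y_n\to Z_n$ is a local homeomorphism, and the common image of the vertices is
the only nonmanifold point. Finally, $\tau$ commutes with $\SO(n)$, so
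$Z_n/\SO(n)=X_n/\langle A\rangle$ by (iv). By (ii), this is the limit of
$(\mathbb{RP}^n,g_\eps)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBI}
D.~Burago, Yu.~Burago, and S.~Ivanov,
\emph{A Course in Metric Geometry},
Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{CFG}
J.~Cheeger, K.~Fukaya, and M.~Gromov,
\emph{Nilpotent structures and invariant metrics on collapsed manifolds},
J. Amer. Math. Soc. \textbf{5} (1992), 327--372.

\bibitem{Dya}
S.~Dyatlov,
\emph{The sectional curvature remains positive when taking quotients by
certain nonfree actions}, arXiv:0710.3912.

\bibitem{Fuk}
K.~Fukaya,
\emph{A boundary of the set of the Riemannian manifolds with bounded
curvatures and diameters},
J. Differential Geom. \textbf{28} (1988), 1--21.

\bibitem{Hat}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{Kap}
V.~Kapovitch, \emph{Perelman's stability theorem},
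Surv. Differ. Geom. XI, Int. Press, 2007, 103--136.

\bibitem{Pet}
P.~Petersen, \emph{Riemannian Geometry}, 3rd ed.,
Grad. Texts in Math. 171, Springer, 2016.

\bibitem{QT}
C.~Qian and W.~Tuschmann,
\emph{Singular limits of frame bundles of noncollapsing positively curved
manifolds}, arXiv:2610.35146.

\bibitem{Ram}
D.~Ramos, \emph{Smoothening cone points with Ricci flow}, arXiv:1109.5554.

\bibitem{SX}
C.~Si and S.~Xu,
\emph{Gromov--Hausdorff limit of orthonormal frame bundles of non-collapsed
manifolds with bounded Ricci curvature}, arXiv:2604.26399.

\bibitem{Sol}
P.~Sol\'orzano,
\emph{Convergence of vector bundles with metrics of Sasaki-type},
arXiv:1011.0513.

\bibitem{Yam}
T.~Yamaguchi,
\emph{Collapsing and pinching under a lower curvature bound},
Ann. of Math. (2) \textbf{133} (1991), 317--357.

\end{thebibliography}

\end{document}
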